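\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nn}{\mathbf{n}}
\begin{document}

\begin{center}
\textbf{THE SPEED CONTROLS THE CURVATURE IN MEAN CURVATURE MOTION OF GRAPHS WITH CONSTANT CONTACT ANGLE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A compact $n$-dimensional graph moves by mean curvature while meeting $\R^n$ at a fixed acute angle along a free boundary. For mean-concave or star-shaped initial data, in every dimension and for every such angle, we bound the second fundamental form and all its derivatives pointwise by powers of the mean curvature. Consequently the solution exists until the speed of the free boundary blows up, and it blows up at least at a power rate. The estimates are scale-invariant, hence optimal, if $n\le4$, and in all dimensions for concave graphs.
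\end{abstract}

\vspace{.3cm}
\textbf{1. The continuation problem.}

Fix $0<\beta<1$, and put $\beta_0=\sqrt{1-\beta^2}$ and $\sigma=\beta_0/\beta$. Let $\Sigma_t$ be the graph of a positive function $w(\cdot,t)$ over a bounded open set $D(t)\subset\R^n$, $n\ge2$. It moves by mean curvature with contact angle $\arccos\beta$ if
$$w_t=g^{ij}(Dw)w_{ij}\ \mbox{ in }D(t),\qquad w=0,\quad |Dw|=\sigma\ \mbox{ on }\Gamma(t)=\partial D(t).\eqno(1.1)$$
Here $v=\sqrt{1+|Dw|^2}$ and $g^{ij}=\delta^{ij}-w_iw_j/v^2$. We write $F=[y,w]$ for the position, $N$ for the upward unit normal, $h=D^2w/v$ for the second fundamental form and $H=w_t/v$ for the mean curvature. Concave graphs thus have $h\le0$. The inward speed of $\Gamma(t)$ is $-H/\beta_0$.

Freire \cite{F} solved (1.1) for a short time, for $C^{3+\alpha}$ initial graphs satisfying the boundary conditions, and showed that concavity is preserved. His continuation criterion (Theorem 1.2 in \cite{F}) concerns concave solutions with $n=2$: at a finite maximal time $T$, the sum $|h|+|\nabla^{tan}h^{tan}|$ becomes unbounded on $\Gamma(t)$. For triple junctions, which correspond to $\beta=1/2$, Schulze and White \cite{SW} later proved in all dimensions that the flow continues until $|h|$ blows up or two edges collide; see also \cite{DGK}.

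We replace these quantities by the speed $H$ alone, and weaken concavity to the condition
$$a\langle F,N\rangle-bH\ge0\ \mbox{ on }\Sigma_0,\quad\mbox{for some constants }a,b\ge0,\ a+b>0.\eqno(1.2)$$
The case $a=0$ is that of \emph{mean-concave} graphs, and $b=0$ that of \emph{star-shaped} ones.

\textbf{Theorem 1.1.} For each $n\ge2$ and $0<\beta<1$ there is $p=p(n,\beta)\ge1$ with the following property. Let $w$ be the solution of (1.1) with $C^{3+\alpha}$ initial data satisfying (1.2). Then its maximal time $T$ is finite, and for each $t_1\in(0,T)$ and $k\ge0$ there is a constant $C$ such that
$$|\nabla^kh|\le C(1+|H|)^{(k+1)p}\quad\mbox{at every point of }\Sigma_t,\quad t_1\le t<T.$$
One may take $p=1$ in each of the following cases:

(i) $n\le4$;

(ii) $n\le6$ and $\beta$ is below a positive absolute constant;

(iii) the solution is concave, and $n$ is arbitrary.

\textbf{Theorem 1.2.} With the same hypotheses and the same $p$, there is $c>0$ such that
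$$\max_{\Gamma(t)}(-H)\ge c\,(T-t)^{-1/(2p)}\quad\mbox{for all $t$ close to }T.$$
Moreover, if $|h|$ is unbounded in every neighborhood of $(y_*,T)$, then $-H\ge c\,(|y-y_*|+\sqrt{T-t})^{-1/p}$ at all points of the flow near $(y_*,T)$.

\emph{Remark 1.1.} No exponent $p<1$ is possible, since $|H|\le\sqrt n|h|$ and $H$ is unbounded. The rate $(T-t)^{-1/2}$ is that of a self-similar solution, such as the lens of \cite{BHM}.

For closed hypersurfaces, the analogous bound for $|h|$ follows from the maximum principle, in the mean-convex case \cite{HS} and in the star-shaped case \cite{Sm}. For mean-convex hypersurfaces with orthogonal contact see \cite{Ed,EHIZ}. Without a sign condition, $H$ blows up at the first singular time of closed embedded surfaces in $\R^3$ \cite{LW} (see \cite{G} for orthogonal contact), but it may stay bounded in high dimensions \cite{St}.

At an acute angle the maximum principle does not bound $|h|/|H|$. The conormal derivative of its logarithm can have the wrong sign, and is of the size of the curvature itself. We argue instead by blow-up. Sections 2 and 3 introduce a supersolution $f$, essentially the logarithm of the speed, and a regularity scale $r$. Sections 4 and 5 show that a blow-up limit containing an inclined half-plane is regular along its edge. In section 6 we minimize $f+\gamma\log r$ for small $\gamma$. The scale $r$ is designed so that the minimum cannot occur in a thin, nearly horizontal layer, and for this reason no non-collapsing theorem is needed. Section 7 reaches $\gamma=1$ in cases (i)--(iii), and section 8 completes the proofs.

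Several tools are adapted from other settings. These are Huisken's monotonicity formula \cite{Hu}, White's one-sided minimization \cite{W1} and local regularity argument \cite{W2}, and the nondegeneracy of stable free boundaries due to Kamburov and Wang \cite{KW}. The test function in the appendix is that of Jerison and Savin \cite{JS}, carried over to capillary cones in \cite{PTV}. For the elliptic one-phase problem, the growth of positive Jacobi fields toward a singular point is exploited in \cite{FY}.

\vspace{.3cm}
\textbf{2. A supersolution with Neumann boundary condition.}

We extend $w$ by zero. Let $E=\{w>0\}\subset\R^n\times[0,T)$, let $\Gamma$ be its lateral boundary, and let $\bar E=E\cup\Gamma$. The inner unit normal of $D(t)$ is $\nn$, and the outer unit conormal of $\Sigma_t$ is $\mu$. The solution is $C^{2,1}$ up to $t=0$. It is smooth up to $\Gamma$ for $t>0$, by the bootstrap in Lemma 3.2 below. Set $L=\partial_t-g^{ij}\partial_i\partial_j$ and $|\nabla u|^2=g^{ij}u_iu_j$. Then $Lw=0$ and $L(1/v)=|h|^2/v$.

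Let $\tau(s)$ solve $\tau'=-(2a\tau+b)$ with $\tau(0)=t$. The functions
$$w^s(y,t)=e^{as}w(e^{-as}y,\tau(s))$$
solve (1.1), and $u=\partial_sw^s|_{s=0}$ equals $vJ$, where
$$J=a\langle F,N\rangle-(2at+b)H.$$
Differentiating (1.1) in $s$ gives $Lu=-(2/v)g^{ij}v_iu_j$ in $E$, and $\partial_\nn u=w_{\nn\nn}u/\sigma$ on $\Gamma$. Also $\partial_\nn\log v=\sigma w_{\nn\nn}/(1+\sigma^2)$ on $\Gamma$. Hence
$$LJ=|h|^2J\ \mbox{ in }E,\qquad \partial_\nn J=\sigma^{-2}(\partial_\nn\log v)\,J\ \mbox{ on }\Gamma.$$

By (1.2) and the maximum principle, $J\ge0$. It does not vanish identically on any component of $D(t)$. Indeed, if $a>0$ it is positive at a maximum of $w$, and if $a=0$ we use that the integral of $H$ over a component is $-\beta_0$ times its perimeter. So $J>0$ on $\bar E\cap\{t>0\}$, by the strong maximum principle and the Hopf lemma. Taking logarithms, we have:

\textbf{Lemma 2.1.} For $t>0$ the function $f=\log J-\sigma^{-2}\log v$ satisfies
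$$Lf\ge|h|^2\ \mbox{ in }E,\qquad \partial_\nn f=0\ \mbox{ on }\Gamma.$$
In particular $\min f(\cdot,t)$ is nondecreasing.

\emph{Monotonicity.} For $\bar X=(\bar y,\bar t)$ and $t=\bar t-\rho^2>0$, put
$$\Theta(\bar X,\rho)=\int_{\Sigma_t}K-\beta\int_{D(t)\times\{0\}}K,\qquad K(y,z)=(4\pi\rho^2)^{-n/2}e^{-(|y-\bar y|^2+z^2)/4\rho^2}.$$
Apply the computation of \cite{Hu} to both integrals. If $V$ is the outward speed of $\Gamma(t)$, the integral over $D(t)$ produces only the boundary term $\int_{\Gamma(t)}(VK+\partial_\nn K)$. The integral over $\Sigma_t$ produces $\beta$ times this boundary term, because $\mu=-\beta\nn-\beta_0e_{n+1}$ and $\partial_zK=0$ at $z=0$. Thus
$$\frac{d\Theta}{dt}=-\int_{\Sigma_t}\Big(H+\frac{\langle F-[\bar y,0],N\rangle}{2(\bar t-t)}\Big)^2K.\eqno(2.1)$$
If $\bar X\in\Gamma$, then $\Theta(\bar X,0+)=(1-\beta)/2$. Comparison with $t=0$ gives $(1-\beta)/2\le(4\pi\bar t)^{-n/2}|\Sigma_0|$. Therefore $T<\infty$.

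\vspace{.3cm}
\textbf{3. The regularity scale.}

Fix $t_0\in(0,T)$. For a Lipschitz function $u\ge0$ of compact support, let
$${\cal E}(u)=\int_{\{u>0\}}\big(\sqrt{1+|Du|^2}-\beta\big).$$

\textbf{Lemma 3.1.} The functions $|F|$ and $v$ are bounded. There is $\Lambda\ge1$, depending on the solution and on $t_0$, such that for $t_0/2\le t<T$:

(a) $|Dw|\le\sigma+\Lambda w$;

(b) $H\le\Lambda$;

(c) ${\cal E}(w(\cdot,t)+\varphi)\ge{\cal E}(w(\cdot,t))-\Lambda\int\varphi$ for all Lipschitz $\varphi$ with $0\le\varphi\le1/\Lambda$ that are supported within distance $1/\Lambda$ of $D(t)$.

\emph{Proof.} For large $C$, the subsolution $v-Cw$ is at most $1/\beta$ on the parabolic boundary, hence everywhere. This gives (a). Since $w$ is bounded by its initial maximum, it also bounds $v$. For $t\ge t_0/4$, the inequality $J>0$ gives $H\le C|F|$. This bounds the outward speed of $\Gamma(t)$, so $|F|$ is bounded by Gronwall's inequality, and (b) follows.

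By Lemma 2.1, $J\ge c>0$ for $t\ge t_0/4$. For a small fixed $s_0$, the graphs of $w^s(\cdot,t)$, $0\le s\le s_0$, therefore foliate a region. If $\Lambda$ is large, this region contains $U=\{(y,z):w<z<w+\varphi\}$. The unit normal field $N$ of the foliation satisfies $\mbox{div}\,N\ge-\Lambda$, and $\langle N,e_{n+1}\rangle=\beta$ at $z=0$. The divergence theorem on $U$ gives
$$-\Lambda\int\varphi\le\int_{\{\varphi>0\}}\sqrt{1+|D(w+\varphi)|^2}-\int_{\{\varphi>0\}\cap D(t)}v-\beta\,|\{\varphi>0\}\setminus D(t)|,$$
which is (c). \hfill$\Box$

We use the metric $d(X,X')=\max\{|y-y'|,|t-t'|^{1/2}\}$ on spacetime, and the closed backward cylinders $Q_\rho(X)=\{X':d(X,X')\le\rho,\ t'\le t\}$. Recall the interior estimate of \cite{EH}: if $Q_\rho(X)\subset E$ and $|Dw|\le M$ there, then
$$|\nabla^kh|(X)\le C(n,k,M)\rho^{-k-1}.\eqno(3.1)$$
By (b) and the gradient bound, each $X\in E$ with $t\ge t_0$ has $Q_{cw(X)}(X)\subset E$. Hence $|h|\le C/w$ and $|\partial_tw^2|\le C$, so $w$ is Lipschitz for $d$. Where $w$ is small, (a) now gives $|Dw|\le2\sigma$ on these cylinders, and the constants then depend only on $n$ and $\beta$. After enlarging $\Lambda$, we obtain $c_0=c_0(n,\beta)\le1/2$ such that, for $t\ge t_0$,
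$$c_0\min\{w,1/\Lambda\}\ \mbox{ is 1-Lipschitz for $d$, and is at most }1/|h|.\eqno(3.2)$$

Call a point of $\bar E$ \emph{shallow} if $|Dw|\le\sigma/2$ there. On $\bar E$ define the positive, lower semicontinuous function
$$r_0=\min\{1/|h|,\ c_0w\}\ \mbox{ at shallow points},\qquad r_0=1/|h|\ \mbox{ elsewhere}.$$
Given $T'\in(t_0,T)$, the \emph{regularity scale} is
$$r(X)=\min\{r_0(Y)+d(X,Y):\ Y\in\bar E,\ t_0\le t(Y)\le T'\}.$$
It is positive and 1-Lipschitz on $\R^n\times[t_0,T']$. By (3.2),
$$r\ge c_0\min\{w,1/\Lambda\},\qquad r=c_0w\ \mbox{ at shallow points where }r<c_0/\Lambda.\eqno(3.3)$$

\textbf{Lemma 3.2.} Suppose $r_0\ge\rho$ and $|Dw|\le M$ on $\bar E\cap Q_\rho(X)$. Then the following hold in $Q_{\rho/2}(X)$, with constants depending only on $n,\beta,M$ and the order of differentiation.

(a) At points of $E$, $w\ge c\min\{\rho,\mbox{dist}(y,\Gamma(t))\}$.

(b) The sheet of the flow through a point of $\Gamma$ is, after a rotation of $\R^n$, a graph $y_1=\phi(y',z,t)$ over a backward half-cylinder $\{z\ge0\}$ of radius $c\rho$. All derivatives of $\phi$ satisfy scale-invariant bounds.

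(c) $|\nabla^kh|\le C\rho^{-k-1}$.

\emph{Proof.} Let $\rho=1$. Where $w<1/c_0$ we have $|Dw|>\sigma/2$. If $w$ is small, the curve of steepest descent therefore reaches $\Gamma(t)$ within length $2w/\sigma$. This proves (a).

The bounds on the curvature and the speed give the graph in (b), with $|D\phi|+|D^2\phi|+|\phi_t|\le C$. In particular $D\phi$ is Lipschitz for the parabolic distance. The function $\phi$ solves
$$\phi_t=g^{ij}(D\phi)\phi_{ij}\quad(z>0),\qquad \sigma\phi_z=\sqrt{1+|D'\phi|^2}\quad(z=0).$$
Each tangential derivative solves a linear equation with H\"older coefficients and bounded right-hand side. It satisfies a homogeneous oblique boundary condition whose coefficients are parabolically Lipschitz. The local $W^{2,1}_q$ estimates \cite[Ch.~IV]{LSU} then bound $D'\phi$ in $C^{1+\alpha,(1+\alpha)/2}$. The Schauder estimate for the Neumann problem bounds $\phi$ in $C^{2+\alpha,1+\alpha/2}$. Further differentiation gives (b). Together with (3.1), this gives (c). \hfill$\Box$

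\vspace{.3cm}
\textbf{4. Blow-up limits.}

Consider solutions $w^{(j)}$ as above, with the same $n$ and $\beta$, and with parameters $t_{0j},\Lambda_j,T_j'$. Take points $(y_j,t_j)$ with $t_{0j}<t_j\le T_j'$, and scales $\lambda_j$, such that
$$\Lambda_j\lambda_j\to0,\qquad (t_j-t_{0j})/\lambda_j^2\to\infty,\qquad w^{(j)}(y_j,t_j)\le C\lambda_j.$$
Put $w_j(y,t)=\lambda_j^{-1}w^{(j)}(y_j+\lambda_jy,t_j+\lambda_j^2t)$, and rescale $r_0$ and $r$ in the same way. A subsequence of $(w_j,r_j)$ converges locally uniformly on $\R^n\times(-\infty,0]$, with $r\equiv\infty$ allowed. We call the limit $(w,r)$ a \emph{limit flow}, and we pass to subsequences without comment.

A limit flow has $|Dw|\le\sigma$ and $r\ge c_0w$, and $w$ is nonincreasing in $t$. The convergence is smooth on $\{w>0\}$. By a diagonal argument, blow-ups and blow-downs of limit flows are limit flows, provided $w$ stays bounded at the center.

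By Lemma 3.1(a), $v_j\le Ce^{|y|}$ at each fixed time, so the tails of the integrals in $\Theta_j$ are uniformly small. All limit points of $\Theta_j(\bar X,\rho)$ lie in $[-\beta,1/\beta]$. Fatou's lemma and (2.1) give, for each $\bar X$ with $\bar t\le0$,
$$\int_{-\infty}^{\bar t}\int_{\Sigma_t}\Big(H+\frac{\langle F-[\bar y,0],N\rangle}{2(\bar t-t)}\Big)^2K\;dt<\infty,\eqno(4.1)$$
where $\Sigma_t$ is the graph of the limit over $\{w>0\}$.

We record two more facts about the $w_j$. For a Lipschitz function $\eta$ of compact support, the divergence theorem gives
$$\beta_0\int_{\Gamma_j(t)}\eta=-\int_{D_j(t)}\Big(\frac{Dw_j\cdot D\eta}{v_j}+H_j\eta\Big).\eqno(4.2)$$
Since $\partial_tw_j\le o(1)$ locally, every bounded cylinder $Q$ satisfies
$$\iint_{Q\cap E_j}|H_j|\le\iint_Q|\partial_tw_j|\le C\sup_Qw_j+o(1).\eqno(4.3)$$

\textbf{Lemma 4.1.} Suppose a limit flow has the form $w=m_+y_1^++m_-y_1^-$, with constants $m_+>0$ and $m_-\ge0$. Then $m_-=0$. Moreover, for some $t<0$ and along a subsequence,
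$$1_{D_j(t)}\to1_{\{y_1>0\}},\qquad Dw_j(\cdot,t)\to Dw\qquad\mbox{in }L^1_{loc}.$$

\emph{Proof.} Suppose that at some time $1_{D_j}\to1$ and $Dw_j\to Dw$ in $L^1_{loc}$. Then Lemma 3.1(c) passes to the limit, and its first variation gives $\int Dw\cdot D\varphi/v\ge0$ for all test functions $\varphi\ge0$. This is false, because $w$ has a convex corner. In particular $m_->0$ is impossible.

Thus $w_j\to0$ in $\{y_1<0\}$. Let $\eta\ge0$ be supported there. Use (4.2) with $\eta w_j$ in place of $\eta$, and integrate over $-2<t<-1$. By (4.3) we get $\iint\eta|Dw_j|^2\to0$. Then (4.2) itself gives $\iint_{\Gamma_j}\eta\to0$.

For almost every such $t$, along a subsequence, both $Dw_j$ and the perimeter of $D_j(t)$ tend to zero locally in $\{y_1<0\}$. So $1_{D_j(t)}$ subconverges there to the constant $0$ or $1$. The constant $1$ was excluded above. \hfill$\Box$

\textbf{Lemma 4.2.} Suppose that the rescaled functions $r_0$ are bounded below by a positive constant on $\bar E_j\cap Q_\rho(X)$; for small $\rho$ this holds if $r(X)>0$. Then, in a backward neighborhood of $X$, the limit is a smooth solution of (1.1) with embedded free boundary, and the graphs converge smoothly up to the boundary.

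\emph{Proof.} By Lemma 3.2(a), every point of $E_j$ where $w_j$ is small lies on one of the sheets of Lemma 3.2(b). These sheets converge smoothly, and distinct sheets project to disjoint open sets. If two limit sheets had a common boundary point, their normals $\nn$ would be opposite there. Blowing up at that point would give the limit flow $\sigma|y_1|$, contrary to Lemma 4.1. \hfill$\Box$

\vspace{.3cm}
\textbf{5. Limits containing a half-plane.}

\textbf{Proposition 5.1.} Suppose a limit flow satisfies $w=m_+y_1$ on $\{y_1>0,\ t<0\}$, with $m_+>0$. Then $r(0,0)>0$.

\emph{Proof.} Assume $r(0,0)=0$. This persists under blow-up at the origin.

\emph{Step 1: the other side.} We use the standard argument for linear behavior at a flat boundary (compare \cite{CS}). On $\{y_1<0\}$ we have $0\le w\le\sigma|y_1|$. Let $m_-$ be the infimum of the numbers $m$ such that $w\le m|y_1|$ on $Q_\rho(0)\cap\{y_1<0\}$ for some $\rho>0$. Let $\tilde w$ be a limit of $w_\lambda=w(\lambda y,\lambda^2t)/\lambda$ along a sequence $\lambda\to0$. Then $\tilde w\le m_-|y_1|$ on $\{y_1<0\}$.

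Suppose this inequality is strict at some point with $t<0$. Fix a half-cylinder containing that point, and let $\epsilon>0$. For small $\lambda$, the function
$$\zeta=(m_-+\epsilon)|y_1|-w_\lambda$$
is nonnegative on the half-cylinder. Near the given point it has a positive lower bound independent of $\epsilon$ and $\lambda$. Since $w_\lambda\ge0$ solves a uniformly parabolic equation where it is positive, $\zeta$ is a viscosity supersolution of a Pucci equation with fixed ellipticity constants. The Hopf barrier gives $\zeta\ge c|y_1|$ in a backward neighborhood of the origin, with $c$ independent of $\epsilon$. For $\epsilon<c$ this contradicts the definition of $m_-$.

So $\tilde w=m_+y_1^++m_-y_1^-$. Replacing $w$ by $\tilde w$, we may assume the conclusions of Lemma 4.1.

\emph{Step 2: density.} A half-hyperplane whose edge contains the center has Gaussian area $1/2$, whatever its slope. Apply (2.1), starting from the time given by Lemma 4.1. We find
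$$\limsup_j\Theta_j(\bar X_j,\rho_j)\le(1-\beta)/2\qquad\mbox{whenever }\bar X_j\to0,\ \rho_j\to0.\eqno(5.1)$$

\emph{Step 3: a second blow-up.} There are points $Y_j\to0$ of $\bar E_j$ with $\epsilon_j=r_0(Y_j)\to0$. Let $Z_j$ maximize $(\sqrt{\epsilon_j}-d(\cdot,Y_j))/r_0$ on $\bar E_j\cap Q_{\sqrt{\epsilon_j}}(Y_j)$. Rescale at $Z_j$ so that $r_0(Z_j)=1$. Then $r_0\ge1/2$ on backward cylinders whose radii tend to infinity. By (3.3) and Lemma 4.2, we get a smooth limit flow on $\R^n\times(-\infty,0]$. The origin belongs to its closed positivity set, and either is shallow or has $|h|=1$.

Suppose this limit has a free boundary point at time $0$. Center (2.1) at free boundary points of the approximating flows that converge to it. Their density is $(1-\beta)/2$, so by (5.1) the integral (4.1) vanishes. The limit is therefore self-similar about a smooth point of its free boundary. It must be a static half-plane of slope $\sigma$, which has $h=0$ and no shallow points. This is a contradiction.

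Otherwise the limit is positive on $\R^n$ at time $0$, and hence at all earlier times. Letting $\rho\to\infty$ in (3.1) shows that it is a positive constant. Then $\Theta(0,\rho)\to1-\beta$ as $\rho\to\infty$, which contradicts (5.1). \hfill$\Box$

\vspace{.3cm}
\textbf{6. A lower bound for the speed.}

For $0<\gamma\le1$ consider the estimate
$$J\ge c\,r^{-\gamma}\ \mbox{ on }\bar E\cap\{t_0\le t\le T'\},\quad\mbox{with $c>0$ independent of }T'.\eqno(6.1)$$

\textbf{Lemma 6.1.} There is $\delta=\delta(n,\beta)>0$ with the following property. If (6.1) fails, there are $T'$ and $X_0\in\bar E$ for which $\lambda=r(X_0)$, $\lambda^\gamma J(X_0)$ and $T-t(X_0)$ are as small as we wish, and the following holds. After rescaling at $X_0$ with scale $\lambda$, the function $\hat f=f-f(X_0)$ satisfies
$$\hat f\ge-\gamma\log r\ge-\gamma\log(1+d(\cdot,0))\quad\mbox{for }t\le0,\eqno(6.2)$$
and there is $Y\in Q_{1/2}(0)$ with
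$$w(Y)\ge\delta,\qquad|Dw(Y)|\ge\sigma/2,\qquad\hat f(Y)\le2\gamma.\eqno(6.3)$$

\emph{Proof.} Let $X_0$ minimize
$$\Phi=f+\gamma\log r+t$$
on $\bar E\cap\{t_0\le t\le T'\}$. Since (6.1) fails, the minimum tends to $-\infty$ as $T'\to T$. The function $f$ is bounded below, and $f-\log J$ is bounded. So $\lambda\to0$ and $\lambda^\gamma J(X_0)\to0$, and the first of these forces $t(X_0)\to T$. Minimality gives (6.2).

We claim $|Dw(X_0)|\ge\sigma/2$. Otherwise $r=c_0w$ near $X_0$, by (3.3). Then
$$L\Phi\ge\gamma|\nabla w|^2/w^2+1>0,$$
which is impossible at a minimum.

Now rescale. If $w(0)\ge\delta$, take $Y=0$. Otherwise consider
$$U=\bar E\cap Q_{1/2}(0)\cap\{w\le\delta\}.$$
On $Q_{1/2}(0)$ we have $r\ge1/2$, so shallow points there have $w\ge1$. For $\delta<1$ it follows that $|\nabla w|^2\ge\sigma^2/(4+\sigma^2)$ on $U$. Set
$$\psi=\delta+w+w^2-12\delta(|y|^2-t).$$
For $\delta$ small,
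$$L\psi\le-2|\nabla w|^2+12\delta(2n+1)<0\ \mbox{ on }U,\qquad\partial_\nn\psi\ge\sigma-12\delta>0\ \mbox{ on }U\cap\Gamma.$$
Also $\psi\le3\delta$ on $U$, and $\psi\le0$ where $U$ meets the parabolic boundary of $Q_{1/2}(0)$.

By (6.2), $\hat f+\gamma\log2\ge0$ on $U$. Suppose this function is at least $m>0$ on $U\cap\{w=\delta\}$. Lemma 2.1 and the maximum principle give $\hat f+\gamma\log2\ge m\psi/(3\delta)$ on $U$. At the origin this says $m\le3\gamma\log2$. Hence $U\cap\{w=\delta\}$ is nonempty, and contains a point satisfying (6.3). \hfill$\Box$

\textbf{Proposition 6.2.} There is $\gamma=\gamma(n,\beta)\in(0,1]$ such that (6.1) holds for every solution satisfying (1.2) and every $t_0$.

\emph{Proof.} If not, choose for each $j$ a solution violating (6.1) with $\gamma=1/j$. Apply Lemma 6.1 with scales so small that the conditions of section 4 hold. We get a limit flow with $r(0)=1$, and points $Y_j\to Y=(y_Y,t_Y)$. Let $\Omega$ be the component of $\{w(\cdot,t_Y)>0\}$ containing $y_Y$. Then $w>0$ on $\Omega\times(-\infty,t_Y]$.

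Take a smooth connected open set $U\Subset\Omega$ containing $y_Y$, and a time $t'<t_Y$. Let $z_j$ solve $L_jz_j=|h_j|^2$ in $U\times(t',t(Y_j)]$, with zero parabolic boundary values. By (6.2), $\hat f_j\ge-o(1)$ on this cylinder. Lemma 2.1 and (6.3) then give
$$0\le z_j(Y_j)\le\hat f_j(Y_j)+o(1)\to0.$$
The strong maximum principle for $\lim z_j$ shows that $h=0$ on the cylinder.

Thus $w$ is a static affine function on $\Omega\times(-\infty,t_Y]$, of slope at least $\sigma/2$. Since $w$ vanishes on $\partial\Omega$, the set $\Omega$ is a half-space. A blow-down of this limit flow satisfies the hypothesis of Proposition 5.1 and has $r(0)=0$, a contradiction. \hfill$\Box$

\vspace{.3cm}
\textbf{7. Static limits and the linear estimate.}

\textbf{Proposition 7.1.} In cases (i)--(iii) of Theorem 1.1, (6.1) holds with $\gamma=1$.

The proof takes up this section. Suppose the estimate fails for some solution. Lemma 6.1, with $\gamma=1$, gives points $X_j$, scales $\lambda_j$ and a limit flow. Define $Y$ and $\Omega$ as in the last proof.

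The positive solutions $J/J(X_j)$ are bounded at $Y_j$, by (6.3). By the Harnack inequality they are locally bounded on $\Omega\times(-\infty,t_Y)$. In view of (6.2), $\hat f_j$ converges smoothly there to a function $\hat f\ge-\log r$. Since $\lambda_jJ(X_j)\to0$ and $\langle F,N\rangle$ is bounded, the limit has $H=0$ there. So, for all $t\le t_Y$, the limit $w$ agrees on $\Omega$ with a static solution $u$. We extend $u$ by zero outside $\Omega$.

If $\Omega=\R^n$, then $u$ would be constant by (3.1), contrary to (6.3). Hence $\partial\Omega\ne\emptyset$.

In case (iii), $h\le0$ and $H=0$ give $h=0$, and we conclude as in Proposition 6.2. For the other cases we need some properties of $u$.

\emph{Stability.} Consider any limit flow at a time $t<0$. Let $\Sigma$ be its graph over a union of components of $\{w(\cdot,t)>0\}$ on which $H=0$. Then
$${\cal Q}(\varphi):=\int_\Sigma(|\nabla\varphi|^2-|h|^2\varphi^2)-\int_{\partial\Sigma}q\varphi^2\ge0,\qquad q=-\sigma^{-1}h(\mu,\mu),\eqno(7.1)$$
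for all Lipschitz $\varphi$ with compact support in $\{r(\cdot,t)>0\}$.

To see this, it suffices to take $\varphi\ge0$ smooth. Choose a vector field $Z$ near the support of $\varphi$, tangent to $\R^n$ along $\R^n$, with $\langle Z,N\rangle=1$ on $\Sigma$. Displace the approximating graphs along $Z$ for time $s\varphi$, where $s>0$ is small. These are outward competitors. By Lemmas 3.1(c) and 4.2, the same displacement does not decrease the energy of $\Sigma$. The first variation vanishes, and the second is ${\cal Q}(\varphi)$, by the second variation formula for capillary hypersurfaces \cite{RS}. This proves (7.1).

Note also that $q=\sigma^{-2}\partial_\mu\log v\ge0$, since $|Dw|\le\sigma$.

\emph{Cutting off the singular set.} Let $S_t=\{y\in\partial\Omega:r(y,t)=0\}$. Fix a ball $B$, and let $I=(t_Y-2,t_Y-1)$. The functions $\psi=(1-\hat f_j/k)^+$ are subsolutions with zero Neumann data. By (6.2) they are at most $2$ on $2B\times I$, for $k$ large.

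Let $\eta(y)$ be a cutoff function. Differentiate $\int_{\Sigma_t}\psi^2\eta^2$ along the $j$-th flow, and absorb the motion of $\eta$ into the term $-\int H^2\psi^2\eta^2$. This gives
$$\frac d{dt}\int_{\Sigma_t}\psi^2\eta^2+\int_{\Sigma_t}|\nabla\psi|^2\eta^2\le C\int_{\Sigma_t}\psi^2|D\eta|^2+o(1)\int_{\Gamma_j(t)}\psi^2\eta^2.$$
The last term comes from Lemma 3.1(b), and its time integral is controlled by (4.2) and (4.3).

In the limit, the functions $(1-\hat f/k)^+$ have gradients bounded in $L^2((\Omega\cap B)\times I)$, uniformly in $k$. They vanish where $r\le e^{-k}$, and they tend to $1$ as $k\to\infty$. By Mazur's lemma, the gradients of suitable convex combinations tend to zero strongly. Hence we may fix $t\in I$, and put $S=S_t$, so that for every ball $B$:
$$\mbox{there are }0\le\psi_k\le1,\mbox{ vanishing near }S,\mbox{ with }\psi_k\to1\mbox{ in }H^1(\Omega\cap B).\eqno(7.2)$$
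By Lemma 4.2, $u$ is a smooth solution up to $\Gamma'=\partial\Omega\setminus S$. Integrating by parts with these cutoffs, we obtain
$$\mbox{div}(Du/v)=\beta_0\,{\cal H}^{n-1}|_{\Gamma'}\quad\mbox{in }{\cal D}'(\R^n).\eqno(7.3)$$
The strong maximum principle then shows that $\Gamma'$ is dense in $\partial\Omega$.

The next lemma is a capillary version of the theorem of \cite{KW}.

\textbf{Lemma 7.2.} There is $c=c(n,\beta)>0$ such that $\sup_{B_\rho(y)}u\ge c\rho$ for all $y\in\partial\Omega$ and $\rho>0$.

\emph{Proof.} We may assume $y=0\in\Gamma'$. Let $e(\rho)^2$ and $M(\rho)$ be the mean values over $B_\rho$ of $|Du|^2$ and of $u$. By (7.3), $u$ is a nonnegative subsolution of a uniformly elliptic equation. Hence
$$e(\rho/2)\le CM(\rho)/\rho.\eqno(7.4)$$

The horizontal part $N'$ of $N$ satisfies $\Delta N'+|h|^2N'=0$ and $\partial_\mu N'=qN'$. As in \cite{SZ}, test (7.1) with $|N'|\eta$ to get
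$$\int_\Sigma(|\nabla N'|^2-|\nabla|N'||^2)\eta^2\le\int_\Sigma|N'|^2|\nabla\eta|^2.$$
Where $N'\ne0$, the bracket equals $|h|^2-|h(\xi,\cdot)|^2$, with $\xi$ the unit direction of steepest ascent. Since $H=0$, it is at least $|h|^2/n$ almost everywhere. So $\int|h|^2\eta^2\le n\int|N'|^2|\nabla\eta|^2$, and by (7.2) this holds for all Lipschitz $\eta$ of compact support. With $e=e(1)$, we have
$$\int_{\Omega\cap B_{7/8}}|D^2u|^2\le Ce^2.$$
Apply the divergence theorem to $\eta|Du|^2Du/v$, with $\eta\ge0$, using (7.2) again:
$$\int_{\Gamma'}\eta\le C\int_\Omega|Du|^2\big(\eta|D^2u|+|D\eta||Du|\big).\eqno(7.5)$$
It follows that ${\cal H}^{n-1}(\Gamma'\cap B_{3/4})\le Ce^2$. With (7.2), the $BV$ norm of $|Du|^2$ in $B_{3/4}$ is then at most $Ce^2$. Put $\nu=1/(2n-2)$. The Sobolev inequality and $|Du|\le\sigma$ give
$$\int_{B_{3/4}}|Du|^4\le Ce^{2+4\nu}.$$
Returning to (7.5), we obtain ${\cal H}^{n-1}(\Gamma'\cap B_{1/2})\le Ce^{2+2\nu}$.

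Let $\bar u$ be the harmonic replacement of $u$ in $B_{1/2}$, so that $|u-\bar u|\le\sigma$. Test (7.3) with $u-\bar u$, and use $|Du-Du/v|\le|Du|^3$. The last two estimates yield
$$\|u-\bar u\|_{H^1(B_{1/2})}\le Ce^{1+\nu}.$$
Now $|D\bar u|^2$ is subharmonic, and $\bar u$ has the mean value property. After scaling,
$$e(\rho/4)\le e(\rho/2)+Ce(\rho)^{1+\nu},\qquad|M(\rho/2)-M(\rho/4)|\le C\rho\,e(\rho)^{1+\nu}.$$

Put $e_k=e(2^{-k}\rho)$; clearly $e_1\le Ce_0$. For $k\ge1$, the first inequality shows that $\max\{e_0,\dots,e_k\}$ grows by at most a factor $\sqrt2$ per step, as long as it is below a fixed small constant. Since $e_k\le\sigma$ always, we get $e_k\le C2^{k/2}e_0$ for all $k$. Sum the second inequality over dyadic scales, using $M(0+)=0$ and $\nu\le1/2$. The result is $M(\rho/2)\le C\rho\,e(\rho)^{1+\nu}$. By (7.4),
$$e(\rho/4)\le Ce(\rho)^{1+\nu}\quad\mbox{for all }\rho>0.$$
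If some $e(\rho)$ were small enough, iteration would give $e(4^{-k}\rho)\to0$. But $e(0+)=\sigma/\sqrt2$ at a point of $\Gamma'$. So $e\ge c$, and (7.4) finishes the proof. \hfill$\Box$

\emph{Dimension reduction.} Consider limit flows $(w,r)$ together with a $\sigma$-Lipschitz function $u\ge0$ on $\R^n$, such that:

(1) $w(\cdot,t)=u$ on $\{u>0\}$ for all $t<0$;

(2) the conclusion of Lemma 7.2 holds at all points of $\partial\{u>0\}$;

(3) $u$ is homogeneous of degree one, $u\not\equiv0$, and $r(0,0)=0$.

A blow-down of our limit at a point of $\partial\Omega\times\{t_Y\}$ has these properties. Property (2) passes to limits because, by the Harnack inequality, boundary points of the limiting positivity set are limits of boundary points. Homogeneity follows from (4.1), which for a static graph reads
$$\int\frac{\langle F-[\bar y,0],N\rangle^2}{|F-[\bar y,0]|^{n+2}}<\infty.$$

Among all such triples choose one for which the space $V$ of translations preserving $u$ has the largest dimension. Then $r(y,-1)>0$ at every $y\in\partial\{u>0\}\setminus V$. Otherwise a blow-up at $(y,-1)$ would satisfy (1)--(3) and be invariant under $V+\R y$.

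So the graph of $u$ over $\{u>0\}$ is ${\cal C}\times V$. Here ${\cal C}$ is a minimal cone of dimension at most $n$, smooth away from its vertex, with contact angle $\arccos\beta$ and $q\ge0$. It satisfies (7.1) away from the vertex, as one sees using wide cutoff functions on $V$.

If $\dim{\cal C}\le4$, Lemma A.1 gives $h=0$. In case (ii) we also use Theorem 5.1 of Chodosh, Edelen and Li \cite{CEL}. It states that a stable minimal capillary cone of dimension $4$, $5$ or $6$, smooth away from the vertex, is flat if its contact angle is sufficiently close to $\pi/2$.

Thus $u$ is linear on each component of $\{u>0\}$, and such a component is a half-space. This contradicts Proposition 5.1, and proves Proposition 7.1. \hfill$\Box$

\vspace{.3cm}
\textbf{8. Behavior at the maximal time.}

Let $p=1/\gamma$, with $\gamma$ given by Proposition 6.2 or 7.1. As $T'\to T$, the functions $r$ decrease to a 1-Lipschitz function, still denoted by $r$. By (6.1) and the definition of $J$,
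$$-H\ge c\,r^{-1/p}-C\quad\mbox{on }\bar E\cap\{t\ge t_0\}.\eqno(8.1)$$

\emph{Proof of Theorem 1.1.} We saw in section 2 that $T<\infty$. Take $t_0=t_1/2$. At a point $X$ with $t\ge t_1$, apply Lemma 3.2(c) with $\rho=\frac12\min\{r(X),\sqrt{t_0}\}$, and use (8.1). \hfill$\Box$

\emph{Proof of Theorem 1.2.} If $|h|$ is unbounded near $X_*=(y_*,T)$, then $r\le d(\cdot,X_*)$. So the second assertion follows from (8.1).

For the first, it suffices to show that $\min_{\Gamma(t)}r\le2A\sqrt{T-t}$ for a large constant $A(n,\beta)$. Suppose this fails at some $t>t_0$, and put $\rho=A\sqrt{T-t}$. Then $r\ge\rho$ within distance $\rho$ of $\Gamma(t)$, at all times in $[t,T)$. In this region the free boundary has speed at most $\sqrt n/(\beta_0\rho)$. For $A$ large it therefore moves less than $\rho/2$. Hence $r_0\ge\rho$ within distance $\rho/2$ of $\Gamma(t')$, for every $t'\in[t,T)$.

The steepest descent argument of Lemma 3.2(a) bounds $w$ from below at the points of $D(t')$ at distance $\rho/4$ from $\Gamma(t')$. By the minimum principle, $w$ has a positive lower bound at all points farther inside, up to time $T$. Then (3.2) shows that $r_0$ has a positive lower bound on all of $\bar E\cap\{t'\ge t\}$.

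By Lemma 3.2, the hypersurfaces converge smoothly as $t'\to T$. The limit has embedded boundary, since a contact of two sheets would produce the limit flow $\sigma|y_1|$, excluded by Lemma 4.1. So it is the graph of a smooth positive function over a smooth bounded open set, and it satisfies the boundary conditions. The local existence theorem \cite[Theorem 8.1]{F} extends the solution beyond $T$, a contradiction. \hfill$\Box$

\vspace{.3cm}
\textbf{9. Final comments.}

1. We have not proved that $p=1$ for all $n$ and $\beta$, and the exponent in Proposition 6.2 is not explicit. Section 7 gives $p=1$ whenever all stable graphical capillary cones of dimension at most $n$, smooth away from the vertex, are flat. Where there are non-flat ones, the natural substitute is to show that their positive Jacobi fields decay faster than $1/|F|$. We know no such bound, even for the one-phase problem; see \cite{FY,FTW}.

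2. Condition (1.2) is used to produce $f$ and in Lemma 3.1. We do not know to what extent it can be removed. The examples of \cite{St} suggest that some hypothesis is needed in high dimensions.

\vspace{.3cm}
\emph{Appendix}: \textbf{Stable cones of low dimension.}

The following is the argument of \cite{JS,PTV}. We include it because the theorems of \cite{PTV} are stated for minimizing cones.

\textbf{Lemma A.1.} Let ${\cal C}$ be a minimal cone of dimension $m+1\le4$ in a half-space, smooth away from its vertex, with contact angle $\arccos\beta$ and $q\ge0$. If (7.1) holds for functions supported away from the vertex, then $h=0$.

\emph{Proof.} This is clear for $m\le1$. Let $m=2$ or $3$, and work on the link, with $A=-h$. Separation of variables and the sharp Hardy inequality turn (7.1) into
$${\cal Q}(\varphi)\ge-\frac{(m-1)^2}4\int\varphi^2.\eqno(A.1)$$
Let $\kappa_i$ be the eigenvalues of $A$. Set $\omega(\kappa)=4\kappa$ for $\kappa\ge0$ and $\omega(\kappa)=\kappa$ for $\kappa<0$. Put $\omega_i=\omega(\kappa_i)$ and $P^2=\sum\kappa_i\omega_i$. Then $P$ is locally $C^{1,1}$ where $A\ne0$.

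Let $c_{ij}\in[1,4]$ be the divided differences of $\omega$ at $(\kappa_i,\kappa_j)$. Simons' identity $\Delta A=(m-|A|^2)A$ gives, almost everywhere,
$$P\Delta P+|\nabla P|^2=(m-|A|^2)P^2+\sum_{i,j,l}c_{ij}A_{ijl}^2.$$
Since $P\nabla_lP=\sum_i\omega_iA_{iil}$, the terms with $i=j$ sum to at least $|\nabla P|^2$. Since $A$ is trace-free, we also have
$$P\nabla_lP=\sum_{i\ne l}(\omega_i-\omega_l)A_{iil},\qquad\sum_{i<j}(\omega_i-\omega_j)(\kappa_i-\kappa_j)=mP^2.$$
The Cauchy--Schwarz inequality gives $(\nabla_lP)^2\le m\sum_{i\ne l}c_{il}A_{iil}^2$. By the Codazzi equations, the terms with $i\ne j$ thus sum to at least $(2/m)|\nabla P|^2$. As $m\le3$, the function $\varphi=P^{1/3}$ satisfies
$$\Delta\varphi\ge\tfrac13(m-|A|^2)\varphi\quad\mbox{where }\varphi>0.$$

On the boundary, $\mu$ is a principal direction with $\kappa_\mu=\sigma q\ge0$. For the tangential principal directions, $\nabla_\mu A_{ii}=\sigma^{-1}\kappa_i(\kappa_\mu-\kappa_i)$; see \cite[(11.4)]{F}. Using $H=0$, we obtain
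$$P\,\partial_\mu P=qP^2+\sigma^{-1}\sum_{i\ne\mu}\kappa_i^2(4\kappa_\mu-\omega_i).$$
We claim that the sum is at most $2\kappa_\mu P^2$. By homogeneity and continuity we may assume $\kappa_\mu=1$. If all tangential eigenvalues are nonpositive, the sum is at most $5$, while $2P^2\ge8$. Otherwise they are $s$ and $-1-s$ with $s>0$, and $2P^2$ minus the sum equals $(s-1)^2(3s+5)\ge0$. This proves the claim, so $\partial_\mu\varphi\le q\varphi$.

Test (A.1) with $(\varphi-\epsilon)^+$, integrate by parts, and let $\epsilon\to0$:
$$\frac23\int|A|^2\varphi^2\le\Big(\frac{(m-1)^2}4-\frac m3\Big)\int\varphi^2\le0.$$
Hence $A=0$. \hfill$\Box$

\end{document}
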